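\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem*{theoA}{Theorem A}
\newtheorem{prop}{Proposition}[section]

\newcommand{\M}{\widetilde M}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{A short proof of the drift--entropy inequality for regular covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ledrappier proved that the linear drift $\ell$ and the entropy $h$ of
Brownian motion on a regular cover of a compact Riemannian manifold satisfy
$\ell^2\le h$. We derive this inequality from one integration by parts on a
ball.
\end{abstract}
\maketitle

Let $\M$ be a connected regular Riemannian cover of a compact manifold $M$.
Write $p(t,x,y)$ for the heat kernel of the equation $\partial_tu=\Delta u$
on $\M$, and $(X_t)_{t\ge0}$ for the Brownian motion with these transition
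densities. Its two basic asymptotic invariants, due to Guivarc'h \cite{Gu}
and Kaimanovich \cite{K}, are the real numbers given by the following almost
sure limits:
\begin{itemize}
\item the linear drift $\ell=\lim_{t\to\infty}\frac1t\,d(X_0,X_t)$,
\item the entropy $h=\lim_{t\to\infty}-\frac1t\ln p(t,X_0,X_t)$.
\end{itemize}
Our purpose is to give an elementary proof of the main theorem of \cite{L}.

\begin{theoA}[Ledrappier]
On every regular Riemannian cover of a compact manifold,
\begin{equation}\label{main}
\ell^2\;\le\;h.
\end{equation}
\end{theoA}

Kaimanovich \cite{K} obtained \eqref{main} for universal covers in negative
curvature. For the general case, Ledrappier builds a lamination from the
Busemann compactification, finds a harmonic measure on it which realizes the
drift, and compares two integral formulas. His method also gives information
on the case of equality, which we do not address. Lessa \cite{Le} proved, in
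the present normalization, $\ell^2\le4h$ for stationary random manifolds, and
\eqref{main} for reversible ones which are Hadamard manifolds of pinched
negative curvature.

For symmetric random walks on groups, one can avoid boundaries by comparing
the increments of the mean distance $L(t)$ and of the mean entropy $H(t)$;
see Erschler and Karlsson \cite{EK}, and Gou\"ezel, Math\'eus and Maucourant
\cite[\S3.1]{GMM}. The analogue for diffusions is the inequality
$(L')^2\le H'$, which goes back to Nash's moment bound \cite{N}. That
computation is formally short. To deduce Theorem A from it, however, one has
to show that $L$ and $H$ are finite, justify differentiating them and
integrating by parts on a noncompact manifold, and pass between means and
almost sure limits.

\medskip

The proof below needs none of these steps. It uses no boundary, no curvature
bound, and no Gaussian or gradient estimate for $p$. At a large time $t$, the
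Brownian motion is very likely to lie in a set $A$ of volume at most about
$e^{ht}$, at distance about $\ell t$ from its origin. Let $u$ be the
probability of being in $A$ at time $t$, as a function of the starting point.
An energy estimate bounds the integral of $u^n$ near the origin by roughly
$\vol(A)\exp(-\frac{n-1}{n}\ell^2t)$. Since $u$ is close to $1$ there, taking
a high power costs nothing, and we get $h\ge\frac{n-1}{n}\ell^2$ for every
$n$. We state the estimate in Section 1, deduce Theorem A in Section 2, and
prove the estimate in Section 3.

\section{The heat flow from a distant set}

Fix a starting point $x_0$ for which the two limits above hold almost surely,
and let $\PP$ be the law of the Brownian motion issued from $x_0$. Put
$r(x)=d(x_0,x)$ and $B=\{r\le1\}$. Closed balls are compact because $\M$ is
complete. Integrals are taken with respect to the Riemannian volume, over
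$\M$ if no domain is indicated.

We use only the basic properties of the heat kernel
\cite[Chapters 4, 7, 8]{Gr2}. It is smooth, positive and symmetric, and it
satisfies the semigroup identity. For a Borel set $A$ of finite volume, the
function
\[
P_t\one_A(x)=\int_Ap(t,x,y)\,dy
\]
is a smooth solution of the heat equation for $t>0$, and it tends to $\one_A$
in $L^2$ as $t\to0$. Finally $\int p(t,x,y)\,dy=1$, since our Brownian motion
lifts that of $M$ and so is defined for all times.

\begin{prop}\label{energy}
Let $R\in\mathbb R$ and let $A\subset\{r\ge R\}$ be a Borel set of finite
volume. For all $a\ge0$, all $t>0$ and all integers $n\ge2$,
\[
\int_B(P_t\one_A)^n\;\le\;
4\vol(A)\,\exp\Big(\frac{n}{n-1}\,a^2t-2a(R-1)\Big).
\]
\end{prop}

For $n=2$ this is a form of the Davies--Gaffney inequality (\cite{Ga},
\cite{D2}, \cite{Gr1}), and our proof is an instance of the classical
weighted energy method of Gaffney \cite{Ga} and Aronson \cite{A}. Weighted
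integrals of higher powers are also well known: see Davies \cite{D1}, and
S\"urig \cite{S} for nonlinear equations. We claim no novelty for this
technique. The point of this note is that letting $n\to\infty$ gives the
sharp constant in \eqref{main}, whereas $n=2$, with the best choice of $a$,
gives only $\ell^2\le2h$.

\section{Proof of Theorem A}

Fix $\e>0$ and $n\ge2$. As is usual in entropy arguments, consider a set of
typical positions:
\[
A_t=\big\{y\in\M:\ r(y)\ge(\ell-\e)t,\quad
p(t+1,x_0,y)\ge e^{-(h+\e)t}\big\}.
\]
Since $p(t+1,x_0,\cdot)$ has integral $1$, we have
$\vol(A_t)\le e^{(h+\e)t}$.

Let $f_t=P_t\one_{A_t}$, so that $0\le f_t\le1$. By the semigroup identity
and the definitions of $\ell$ and $h$,
\[
\int p(1,x_0,x)\big(1-f_t(x)\big)\,dx\;=\;\PP(X_{t+1}\notin A_t)
\;\longrightarrow\;0\qquad(t\to\infty).
\]
The function $p(1,x_0,\cdot)$ has a positive minimum on $B$, and
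$0\le1-f_t^n\le n(1-f_t)$. Hence
\begin{equation}\label{lower}
\int_Bf_t^n\;\longrightarrow\;\vol(B)>0 .
\end{equation}
On the other hand, Proposition \ref{energy} with $A=A_t$, $R=(\ell-\e)t$ and
$a=\ell$ gives
\[
\int_Bf_t^n\;\le\;4e^{2\ell}\,
\exp\Big(t\Big[h+\e+\frac{n}{n-1}\,\ell^2-2\ell(\ell-\e)\Big]\Big).
\]
By \eqref{lower}, the number in square brackets cannot be negative. Letting
$\e\to0$ and $n\to\infty$, we obtain $h-\ell^2\ge0$. \qed

\medskip

The covering group does not appear in this argument, nor in the next section.
Thus \eqref{main} holds on any connected, complete and stochastically
complete manifold on which the two limits exist in probability and are finite
constants.

\section{Proof of Proposition \ref{energy}}

Here the set $A$ is fixed. Put
\[
u(t,x)=P_t\one_A(x),\qquad \psi=\sinh\big(a\max(R-r,0)\big),\qquad
J(t)=\vol(A)+\int u^n\psi^2 .
\]
The function $\psi$ is Lipschitz, has compact support and vanishes on $A$.
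As $0\le u\le1$, it follows that
$\int u^n\psi^2\le\|\psi\|_\infty^2\,\|u-\one_A\|_{L^2}^2$, so that
$J(t)\to\vol(A)$ as $t\to0$. The symmetry of $p$ gives
$\int u^n\le\int u=\vol(A)$, and therefore
\begin{equation}\label{J}
\int u^n(1+\psi^2)\;\le\;J(t).
\end{equation}

Because $\psi$ is Lipschitz with compact support, for $t>0$ we may
differentiate under the integral sign and integrate by parts. Completing the
square, we find
\begin{align*}
J'(t)&=n\int\psi^2u^{n-1}\Delta u\\
&=-n(n-1)\int\psi^2u^{n-2}|\nabla u|^2
  -2n\int\psi\,u^{n-1}\langle\nabla u,\nabla\psi\rangle\\
&=\frac{n}{n-1}\int u^n|\nabla\psi|^2
  -\frac{n}{n-1}\int u^{n-2}\big|(n-1)\psi\nabla u+u\nabla\psi\big|^2 .
\end{align*}
Since $r$ is $1$-Lipschitz and $\cosh^2=1+\sinh^2$, we have
$|\nabla\psi|^2\le a^2(1+\psi^2)$ almost everywhere. With \eqref{J}, this
yields $J'\le\frac{n}{n-1}a^2J$, whence
\begin{equation}\label{growth}
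J(t)\;\le\;\vol(A)\,\exp\Big(\frac{n}{n-1}\,a^2t\Big).
\end{equation}
Finally, on $B$ we have
\[
1+\psi^2=\cosh^2\big(a\max(R-r,0)\big)\ge\tfrac14e^{2a(R-1)}.
\]
So \eqref{J} gives $\int_Bu^n\le4e^{-2a(R-1)}J(t)$, and the proposition
follows from \eqref{growth}. \qed

\begin{thebibliography}{GMM}

\bibitem[A]{A} D. G. Aronson, \emph{Bounds for the fundamental solution of a
parabolic equation}, Bull. Amer. Math. Soc. \textbf{73} (1967), 890--896.

\bibitem[D1]{D1} E. B. Davies, \emph{Explicit constants for Gaussian upper
bounds on heat kernels}, Amer. J. Math. \textbf{109} (1987), 319--333.

\bibitem[D2]{D2} E. B. Davies, \emph{Heat kernel bounds, conservation of
probability and the Feller property}, J. Anal. Math. \textbf{58} (1992),
99--119.

\bibitem[EK]{EK} A. Erschler and A. Karlsson, \emph{Homomorphisms to
$\mathbb R$ constructed from random walks}, Ann. Inst. Fourier \textbf{60}
(2010), 2095--2113.

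\bibitem[Ga]{Ga} M. P. Gaffney, \emph{The conservation property of the heat
equation on Riemannian manifolds}, Comm. Pure Appl. Math. \textbf{12} (1959),
1--11.

\bibitem[GMM]{GMM} S. Gou\"ezel, F. Math\'eus and F. Maucourant, \emph{Sharp
lower bounds for the asymptotic entropy of symmetric random walks}, Groups
Geom. Dyn. \textbf{9} (2015), 711--735; arXiv:1209.3378.

\bibitem[Gr1]{Gr1} A. Grigor'yan, \emph{Integral maximum principle and its
applications}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{124} (1994),
353--362.

\bibitem[Gr2]{Gr2} A. Grigor'yan, \emph{Heat Kernel and Analysis on
Manifolds}, AMS/IP Studies in Advanced Mathematics \textbf{47}, 2009.

\bibitem[Gu]{Gu} Y. Guivarc'h, \emph{Sur la loi des grands nombres et le
rayon spectral d'une marche al\'eatoire}, Ast\'erisque \textbf{74} (1980),
47--98.

\bibitem[K]{K} V. A. Kaimanovich, \emph{Brownian motion and harmonic
functions on covering manifolds. An entropy approach}, Soviet Math. Dokl.
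\textbf{33} (1986), 812--816.

\bibitem[L]{L} F. Ledrappier, \emph{Linear drift and entropy for regular
covers}, Geom. Funct. Anal. \textbf{20} (2010), 710--725; arXiv:0910.1425.

\bibitem[Le]{Le} P. Lessa, \emph{Brownian motion on stationary random
manifolds}, arXiv:1408.3571.

\bibitem[N]{N} J. Nash, \emph{Continuity of solutions of parabolic and
elliptic equations}, Amer. J. Math. \textbf{80} (1958), 931--954.

\bibitem[S]{S} P. S\"urig, \emph{Sharp sub-Gaussian upper bounds for
subsolutions of Trudinger's equation on Riemannian manifolds},
arXiv:2309.01218.

\end{thebibliography}

\end{document}
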